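\documentclass[12pt]{iopart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\usepackage{iopams}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hJ}{\hat{\mathcal{J}}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}

\title[Factorization of integrable hierarchies]{On a factorization of some integrable hierarchies of differential-difference equations and their reductions to noncommutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factorize the generating automorphism of Svinin's two-parameter lattice hierarchies, taken with noncommuting unknowns, into an ordered product of elementary substitutions. This yields a criterion for an ideal to be stable under all the flows. We then prove both parts of the conjecture of Wang, Carpentier and Mikhailov on the nonabelian Volterra hierarchy, and extend its first part to every Itoh-Narita-Bogoyavlenskii lattice.
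\end{abstract}

\section{Introduction}

The aim of this paper is to express all the flows of certain integrable lattice hierarchies through one ordered product of elementary substitutions, and to use this product to study the commutation relations which the flows preserve. Fix integers $p>n\geq 1$ and put $h=p-n$. Svinin \cite{Sv11} wrote the hierarchy on the submanifold $\mathcal{M}_{n,p,1}$ of the $n$th discrete KP hierarchy in terms of explicit polynomials $S^l_s$ as
\begin{equation}
\partial_su_i=S^{hs}_{sn-1}(i-hsn+p)\,u_i-u_i\,S^{hs}_{sn-1}(i-hsn),\;\;\; s\geq 1.
\label{flows}
\end{equation}
In his notation $u_i=-r_i$ and $\partial_s=\partial_s^*$. The case $h=1$ is the Itoh-Narita-Bogoyavlenskii (INB) hierarchy, and $n=h=1$ is the Volterra hierarchy. Here the $u_i$ are not assumed to commute.

Our approach is as follows. The monomials of the first flow come from the cycles $C$ of length $p$ in a directed graph on $\mathbb{Z}$. To each cycle we attach a substitution $E_C$ which multiplies finitely many variables by a binomial or its inverse. Theorem \ref{th:1} states that
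\begin{equation}
\exp\left(-\sum_{s\geq 1}\frac{x^s}{s}\partial_s\right)=\prod_C^{\longrightarrow}E_C,
\label{main}
\end{equation}
with the cycles in colexicographic order. The number of terms in (\ref{flows}) grows exponentially with $s$, while (\ref{main}) has only finitely many different factors up to a shift. As a consequence, a multihomogeneous ideal is stable under the hierarchy if and only if each factor preserves it (theorem \ref{th:2}).

Let us recall what was known. The polynomials of \cite{Sv11} were extended to many fields in \cite{Sv14}. For $h=1$ they were related to a recursion operator by Wang \cite{Wa} and lifted to the free algebra by Casati and Wang \cite{CW}. Mikhailov \cite{Mi} proposed to quantize such systems by means of stable ideals. Carpentier, Mikhailov and Wang proved the stability of quantum ideals for the Volterra hierarchy \cite{CMW22} and for $h=1$ \cite{CMW25} by computations with the explicit flows. In \cite{WCM} the same authors found two algebras lying between the free and the quantum ones. They conjectured that the Volterra hierarchy (for the second algebra, its even part) descends to these algebras, commutes there with the adjoint hierarchy, and differs from it by commutators with specified local first integrals. They established this for the lowest flows and verified it for indices up to four. We prove the whole conjecture in theorems \ref{th:4} and \ref{th:5}. Theorem \ref{th:3} extends its first part to all INB hierarchies.

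Section \ref{sec:2} describes the hierarchies in terms of walks and triangular decompositions. In section \ref{sec:3} we prove (\ref{main}). Section \ref{sec:4} deals with stable ideals and with the cases $\mathcal{M}_{n,n+1,1}$ and $\mathcal{M}_{1,2,1}$. The second part of the conjecture needs a further change of variables and is treated in section \ref{sec:5}.

\section{The hierarchies on the free algebra} \label{sec:2}

\subsection{Walks and the polynomials $S^l_s$}

Let $\cA=\mathbb{C}\langle u_i : i\in\mathbb{Z}\rangle$. We order the factors in Svinin's polynomials as
\[
S^l_s(i)=\sum_{0\leq\mu_l\leq\cdots\leq\mu_1\leq s}u_{i+h\mu_l+(l-1)n}\cdots u_{i+h\mu_2+n}\,u_{i+h\mu_1},
\]
so that (\ref{flows}) defines derivations of $\cA$.

Consider the graph on $\mathbb{Z}$ with up arcs $i\to i+h$ of weight $1$ and down arcs $i\to i-n$ of weight $u_i$. The weight of a walk is the product of the weights of its arcs, from left to right. The adjacency matrix $L$, with $L_{i,i+h}=1$ and $L_{i,i-n}=u_i$, is the Lax operator of Bogoyavlenskii \cite{Bo}. By a \emph{class} we mean a residue class modulo $p$. Every arc adds $h$ to the class of a vertex.

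A closed walk of length $ps$ has $sn$ up arcs and $sh$ down arcs. Counting the up arcs which precede each down arc, we get $(L^{ps})_{ii}=S^{hs}_{sn}(i-hsn+n)$. Therefore (\ref{flows}) is the same as
\begin{equation}
\partial_su_i=(L^{ps})_{ii}\,u_i-u_i\,(L^{ps})_{i-n,i-n}.
\label{flows2}
\end{equation}
Indeed, in (\ref{flows2}) the walks at $i$ which begin with a down arc cancel the walks at $i-n$ which end with one, and the remaining terms give (\ref{flows}).

Equation (\ref{flows2}) is the Lax equation
\[
\partial_sL=[(L^{ps})_{\geq 0},L]=-[(L^{ps})_{<0},L],
\]
where the subscripts denote the upper and the strictly lower triangular parts. The usual Zakharov-Shabat argument uses only associativity, so $[\partial_s,\partial_m]=0$ on $\cA$.

If $g=\gcd(n,p)>1$, the lattice splits into $g$ independent sublattices, and on each of them $\partial_s$ is the flow $\partial_{gs}$ for the pair $(n/g,p/g)$. We therefore assume from now on that $n$ and $p$ are coprime.

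\subsection{The automorphisms $B_N$}

Denote by $B=B(x)$ the left-hand side of (\ref{main}). It is an automorphism of $\cA[[x]]$. In this subsection we compute it by a triangular decomposition. This is a standard way of discretizing time in Lax equations; see \cite{Su} for the Bogoyavlenskii lattices.

For a finite set $N\subset\mathbb{Z}$ let $L_N$ be the submatrix of $L$ with rows and columns in $N$. Over $\cA[[x]]$ there is a unique decomposition
\begin{equation}
1-xL_N^p=G_-G_+
\label{LU}
\end{equation}
with $G_-$ lower unitriangular and $G_+$ upper triangular. Both factors are block diagonal with respect to the classes. We call $d_i=(G_+)_{ii}$ the pivots and put $d_i=1$ for $i\notin N$. Inverting the principal submatrix of (\ref{LU}) with indices $\leq i$, we find
\begin{equation}
d_i^{-1}=1+\sum_{s\geq 1}x^s\sum_{P}\mathrm{weight}(P).
\label{walk}
\end{equation}
Here $P$ runs over the closed walks of length $ps$ in $N$ which start at $i$ and whose positions at the times $p,2p,\ldots$ do not exceed $i$. Define an automorphism of $\cA[[x]]$ by
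\[
B_N(u_i)=d_i\,u_i\,d_{i-n}^{-1},\;\;\; i\in\mathbb{Z}.
\]

\begin{lem} \label{lem:1}
Applying $B_N$ to each entry, one has
\[
B_N(L_N)=G_-^{-1}L_NG_-=G_+L_NG_+^{-1}.
\]
\end{lem}

\textbf{Proof}. The two conjugates are equal because $L_N$ commutes with $G_-G_+$. Their $(i,j)$ entry vanishes unless $j-i\equiv h$ modulo $p$. By the first expression it vanishes for $j-i>h$ and equals $1$ for $j-i=h$. By the second it vanishes for $j-i<-n$ and equals $d_iu_id_{i-n}^{-1}$ for $j-i=-n$. \hfill$\square$

\begin{lem} \label{lem:2}
As $N$ increases to $\mathbb{Z}$, each coefficient of $B_N(f)$, $f\in\cA$, becomes equal to that of $B(f)$.
\end{lem}

\textbf{Proof}. By (\ref{walk}) the coefficients stabilize. Call the limit $B_\infty$. Put $M=B_N(L_N^p)$, so that $G_+G_-=1-xM$ by lemma \ref{lem:1}. Differentiating (\ref{LU}) in $x$ gives
\[
G_-^{-1}\dot{G}_-+\dot{G}_+G_+^{-1}=-M(1-xM)^{-1}.
\]
The diagonal part is $\dot{d}_id_i^{-1}=-\sum_{s\geq 1}x^{s-1}B_N((L_N^{ps})_{ii})$. In the limit, by (\ref{flows2}),
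\[
\dot{B}_\infty=-B_\infty\circ\sum_{s\geq 1}x^{s-1}\partial_s
\]
on the generators, and hence on $\cA$. Since the $\partial_s$ commute, $B$ solves the same equation. Both equal the identity at $x=0$, so $B_\infty=B$. \hfill$\square$

\section{The factorization} \label{sec:3}

\subsection{Cycles and elementary substitutions}

A closed walk of length $p$ visits every class exactly once. Up to its starting point it is therefore determined by its set of vertices $C$, which we call a \emph{cycle}. For $j\in C$ let $C_j$ be the weight of this walk read from $j$, a monomial of degree $h$. For $j\notin C$ put $C_j=0$. Define derivations $\partial_{C,s}$ and an automorphism $E_C$ by
\begin{eqnarray}
\partial_{C,s}u_i&=&C_i^s\,u_i-u_i\,C_{i-n}^s, \label{elder}\\
E_C(u_i)&=&(1-xC_i)\,u_i\,(1-xC_{i-n})^{-1}. \label{elaut}
\end{eqnarray}
If $i$ and $i-n$ both lie in $C$, then $i\to i-n$ is an arc of the cycle and $C_iu_i=u_iC_{i-n}$. Thus $\partial_{C,s}$ annihilates every letter of the words $C_j$. It follows that
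\begin{equation}
E_C=\exp\left(-\sum_{s\geq 1}\frac{x^s}{s}\partial_{C,s}\right).
\label{elexp}
\end{equation}
We write $C<D$ if the largest element of the symmetric difference of $C$ and $D$ belongs to $D$. Products of automorphisms are compositions, and an arrow means that smaller cycles stand to the left.

\begin{thm} \label{th:1}
For every finite set $N\subset\mathbb{Z}$,
\begin{equation}
B_N=\prod_{C\subset N}^{\longrightarrow}E_C.
\label{finite}
\end{equation}
Consequently (\ref{main}) holds on $\cA[[x]]$, the infinite product being the coefficientwise limit of (\ref{finite}).
\end{thm}

\subsection{A technical lemma}

\begin{lem} \label{lem:3}
Let $w\in N$, and suppose that no element of $N$ greater than $w$ lies in the class of $w$, $w+h$ or $w-h$. Let $N'=N\setminus\{w\}$, and let $N''$ be the union of the cycles in $N$ which contain $w$. Then $B_N=B_{N'}B_{N''}$.
\end{lem}

\textbf{Proof}. We mark by primes the factors and pivots belonging to $N'$ and $N''$, and write $\tilde{f}=B_{N'}(f)$. It suffices to prove that
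\begin{equation}
d_i=B_{N'}(d''_i)\,d'_i,\;\;\; i\in N.
\label{piv}
\end{equation}
Put $K=L_{N'}$. Let $\xi$ and $\eta$ be the column and the row of $L_N$ with index $w$, restricted to $N'$. By assumption $w+n$ and $w+h$ are not in $N$. So the only possible nonzero entry of $\xi$ is $1$ at $w-h$, and that of $\eta$ is $u_w$ at $w-n$. If present, these two vertices are the largest of their classes in $N'$. Since $d'_w=1$, we get $(G'_-)^{-1}\xi=\xi$ and $\eta(G'_+)^{-1}=\tilde{\eta}$. Lemma \ref{lem:1} now gives
\begin{equation}
(G'_-)^{-1}K^k\xi=\tilde{K}^k\xi,\;\;\; \eta K^k(G'_+)^{-1}=\tilde{\eta}\tilde{K}^k,\;\;\; k\geq 0.
\label{push}
\end{equation}

Consider first the class of $w-kh$, where $1\leq k\leq p-1$. A walk of length $p$ starting in this class can visit $w$ only at time $k$. Hence on this block
\[
L_N^p=K^p+X,\;\;\; X=K^{k-1}\xi\,\eta K^{p-k-1},
\]
and (\ref{push}) yields
\[
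1-xL_N^p=G'_-(1-x\tilde{X})G'_+.
\]
The pivots of $1-xX$ are given by (\ref{walk}), restricted to the walks which visit $w$ in every period of length $p$. Cut cyclically at these visits, such a walk falls into cycles through $w$, so it lies in $N''$. Conversely, every closed walk in $N''$ visits $w$ in every period, because $N''$ has no other vertex in that class. Thus the pivots of $1-xX$ are the $d''_i$, and (\ref{piv}) follows for this class.

Consider now the class of $w$, in which $w$ is the last index. Deleting this index from the block of $L_N^p$ leaves the block of $K^p$. So for $i\neq w$ we have $d_i=d'_i$, while $d''_i=1$. The last pivot is the Schur complement
\begin{eqnarray*}
d_w&=&1-x\eta K^{p-2}\xi-x^2\eta K^{p-1}(1-xK^p)^{-1}K^{p-1}\xi\\
&=&1-x\eta(G'_+)^{-1}(G'_-)^{-1}K^{p-2}\xi=1-x\tilde{\eta}\tilde{K}^{p-2}\xi.
\end{eqnarray*}
Since $d''_w=1-x\eta K^{p-2}\xi$, this is (\ref{piv}) again. \hfill$\square$

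\subsection{Proof of theorem \ref{th:1}}

We use induction on the size of $N$. Suppose that $N$ has at most one vertex in each class. If $N$ is a cycle $C$, then $d_i=1-xC_i$ and $B_N=E_C$. If it is not, then $N$ contains no closed walk of positive length, and $B_N$ is the identity.

Otherwise, let $w$ be the largest element of $N$ which is not alone in its class, and let $j\leq w-p$ be another element of $N$ in this class. Every element of $N$ greater than $w$ is alone in its class.

Suppose that one of these greater elements lies in the class of $w+h$. The vertices $j+h$ and $j-n$ belong to that class and are smaller than $w$, so they are not in $N$. Thus no arc leaves $j$ within $N$. Likewise, if one of the greater elements lies in the class of $w-h$, then no arc enters $j$. In both cases deleting $j$ changes neither the pivots (\ref{walk}) nor the set of cycles, and the induction hypothesis applies.

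In the remaining case lemma \ref{lem:3} gives $B_N=B_{N'}B_{N''}$. Both sets are smaller than $N$, since $j\notin N''$. The cycles in $N'$ are the cycles in $N$ avoiding $w$, and the cycles in $N''$ are those containing $w$. Every cycle in $N$ contains all the elements of $N$ greater than $w$. Hence each cycle in $N'$ precedes each cycle in $N''$, and (\ref{finite}) follows. Lemma \ref{lem:2} then gives (\ref{main}). \hfill$\square$

\medskip

For example, let $n=2$ and $p=5$. For each $d\in\mathbb{Z}$ there are two cycles with largest vertex $d$. Read from $d$, their weights are $u_du_{d-2}u_{d-4}$ and $u_du_{d-2}u_{d-1}$, and the first cycle precedes the second. These two substitutions and their shifts generate the whole hierarchy. For any $n$ and $p$, the logarithm of (\ref{main}) expresses $\partial_s$ through commutators of the derivations (\ref{elder}), beginning with
\[
\partial_1=\sum_C\partial_{C,1},\;\;\;
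\partial_2=\sum_C\partial_{C,2}-\sum_{C<D}[\partial_{C,1},\partial_{D,1}].
\]

\section{Stable ideals} \label{sec:4}

\subsection{The criterion}

All ideals are two-sided. An ideal is \emph{stable} under a derivation if the derivation maps it into itself. It is \emph{multihomogeneous} if it is generated by polynomials homogeneous in each $u_i$ separately.

\begin{thm} \label{th:2}
An ideal $\cI\subset\cA$ which is stable under all the $\partial_{C,s}$ is stable under all the flows (\ref{flows}). For multihomogeneous ideals the converse is also true.
\end{thm}

\textbf{Proof}. By (\ref{elexp}), each $E_C$ preserves $\cI[[x]]$. By theorem \ref{th:1} so does $B$, and hence so does $\log B=-\sum_sx^s\partial_s/s$.

Conversely, a multihomogeneous ideal which is stable under $\partial_s$ is stable under each multihomogeneous component of $\partial_s$. Take the component given in (\ref{flows2}) by the closed walks which use every down arc of $C$ exactly $s$ times and no other down arc. Let $\nu(i)$ be the number of times such a walk uses the arc $i\to i+h$. The walk enters and leaves each vertex equally often, and this determines $\nu(i)-\nu(i-h)$. As $\nu$ has finite support, $\nu$ itself is determined. So the walk goes $s$ times around $C$, and the component is $\partial_{C,s}$. \hfill$\square$

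\subsection{An example: quantum ideals} \label{sec:q}

Put $\varphi(k)=1/2$ for $k=0,h,2h,\ldots$, put $\varphi(k)=-1/2$ for $k=-h,-2h,\ldots$, and let $\varphi(k)=0$ otherwise. Then $\varphi(k)-\varphi(k-h)=\delta_{k,0}$ and $\varphi(-k)=-\varphi(k-h)$. Hence
\[
c(k)=\varphi(k)+\varphi(k-h)-\varphi(k-p)-\varphi(k+n)
\]
is an odd function. Fix $\omega^{1/2}\in\mathbb{C}^*$. We claim that the relations
\begin{equation}
u_iu_j=\omega^{c(j-i)}u_ju_i
\label{quant}
\end{equation}
are preserved by all the flows (\ref{flows}). For $h=1$ this is theorem 13 of \cite{CMW25}.

Let $\chi$ be the indicator function of a cycle $C$. The increments of $k\mapsto\varphi(k-i)$ along $C$ add up to zero. This gives
\[
\chi(i)=\sum_k\left(\varphi(k-i)-\varphi(k-i-p)\right),
\]
where $k$ runs over the starting points of the down arcs of $C$. So modulo (\ref{quant}) we have $u_iC_j=\omega^{e_i}C_ju_i$ with $e_i=\chi(i)-\chi(i-n)$. In particular $C_j$ commutes with its own letters. The quotient has no zero divisors, so all the $C_j$, $j\in C$, are equal to one element $X$.

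Now $\partial_{C,s}u_i=\kappa_iX^su_i$, where $\kappa_i=1,0,-\omega^{-s}$ for $e_i=1,0,-1$, respectively. Since $1-\omega^{se_i}=(1-\omega^s)\kappa_i$, we get
\[
\partial_{C,s}(u_iu_j)=\left(\kappa_i+\kappa_j-(1-\omega^s)\kappa_i\kappa_j\right)X^su_iu_j.
\]
The coefficient is symmetric in $i$ and $j$, and theorem \ref{th:2} proves the claim.

For generic $\omega$ the map $E_C$ becomes conjugation by a quantum dilogarithm of $xX$. Thus (\ref{main}) is a counterpart, on the free algebra, of the expression of the Baxter operator of the open $q$-Toda chain through cluster mutations \cite{SS}. Substitutions resembling (\ref{elaut}), in two noncommuting variables, appear in \cite{Ko}.

\subsection{The case $\mathcal{M}_{n,n+1,1}$}

Let $h=1$. The cycles are the intervals $\{d-n,\ldots,d\}$, ordered by $d$, and all their weights are $u_d$. Labelling them by $d$, we have
\begin{equation}
\partial_{d,s}u_i=\left\{
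\begin{array}{ll}
u_d^su_i, & d-n\leq i<d,\\
-u_iu_d^s, & d<i\leq d+n,\\
0, & \mbox{otherwise}.
\end{array}\right.
\label{inb}
\end{equation}
Let $f\mapsto f^+$ be the linear anti-automorphism which reverses words. For a map $F$ put $F^+(f)=(F(f^+))^+$. The derivations $\partial_s^+$ form the \emph{adjoint hierarchy}. In \cite{WCM} the involution also conjugates scalars, which is immaterial here since the flows have integer coefficients. Define
\[
T(\lambda)=1+\sum_{k\geq 1}\lambda^k\sum_{i_j>i_{j+1}+n}u_{i_1}\cdots u_{i_k},\;\;\;
\log T(-x)=-\sum_{s\geq 1}\frac{x^s}{s}H_s.
\]
The coefficients of $T$ are ordered versions of Svinin's polynomials $T^k_s$, extended over the whole lattice. Identities containing infinite sums are understood separately in each multidegree.

\begin{thm} \label{th:3}
Let $h=1$. Let $\cI$ be a multihomogeneous ideal which contains $[u_i,u_j]$ for $|i-j|>n$ and is stable under all the $\partial_s$. Then $\cI$ is stable under all the $\partial_s^+$. Modulo $\cI$, each $H_s$ is the sum of the shifts of a polynomial, and for all $s,m\geq 1$
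\[
\fl
\partial_s-\partial_s^+=\ad H_s,\;\;\; [\partial_m,\partial_s^+]=0,\;\;\;
\partial_mH_s=\partial_m^+H_s=0,\;\;\; [H_m,H_s]=0.
\]
\end{thm}

Setting the variables outside a finite interval equal to zero preserves every multihomogeneous ideal. It is also compatible with all our derivations, since they send $u_i$ into the ideal generated by $u_i$. Each multidegree survives in a long enough interval. It therefore suffices to prove such statements for a \emph{finite chain}, which we number $u_1,\ldots,u_\ell$, with $u_i=0$ for all other $i$.

For a finite chain let $T_i(\lambda)$ be the part of $T(\lambda)$ which involves only the $u_j$ with $j\leq i$. Then
\begin{equation}
T_i=T_{i-1}+\lambda u_iT_{i-n-1},
\label{rec}
\end{equation}
with $T_i=1$ for $i\leq 0$ and $T_i=T$ for $i\geq\ell$. For $n=1$ the next lemma is stated in \cite{WCM}.

\begin{lem} \label{lem:4}
In the free algebra, $\partial_sT(\lambda)=0$.
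\end{lem}

\textbf{Proof}. Take a finite chain. By (\ref{rec}), the sequence $\psi_i=z^iT_{i-1}(-z^{-p})$ satisfies $L\psi=z\psi$. By the Lax equation so does
\[
\phi=\partial_s\psi-(L^{ps})_{\geq 0}\psi+z^{ps}\psi.
\]
Far from the chain, $(L^{ps})_{\geq 0}$ acts as the shift by $ps$. Hence $\phi_i=0$ for $i\ll 0$, and the recurrence $L\phi=z\phi$ gives $\phi=0$. For $i\gg 0$ we have $\phi_i=z^i\partial_sT(-z^{-p})$. \hfill$\square$

\medskip

\textbf{Proof of theorem \ref{th:3}}. By (\ref{inb}), the derivation $\partial_{d,s}-\partial_{d,s}^+-\ad u_d^s$ sends every generator into $\cI$. By theorem \ref{th:2}, $\cI$ is stable under $\partial_{d,s}$, and hence under $\partial_{d,s}^+$. Theorem \ref{th:2}, applied to $\cI^+$, shows that $\cI$ is stable under $\partial_s^+$.

Suppose that the variables of some multidegree form two groups at a distance greater than $n$, and set all other variables equal to zero. Then $T$ is a product of two commuting factors, so $\log T$ has no term of this multidegree. Thus only finitely many multidegrees occur in $H_s$ up to a shift, which proves the locality statement.

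Now take a finite chain, so that $B=E_1\cdots E_\ell$. Put $g_d=E_1\cdots E_{d-1}(1-xu_d)$, and $g_d=1$ outside the chain. Applying the factors one at a time, we obtain
\begin{equation}
\fl
g_i=1-xv_i,\;\;\; v_i=u_i\,g_{i-n}^{-1}\cdots g_{i-1}^{-1},\;\;\; B(u_i)=g_{i+n}\cdots g_{i+1}\,v_i.
\label{miura}
\end{equation}
For commuting variables these are the familiar equations of the discrete time INB lattice, cf. \cite{Su}. Comparison with (\ref{rec}) gives $g_i\cdots g_1=T_i(-x)$.

Write $\iota(a)f=a^{-1}fa$. Modulo $\cI$ one has $E_d^+=\iota(1-xu_d)E_d$, as is seen on the generators. Moreover, $F\iota(a)=\iota(F(a))F$ for any automorphism $F$, and $\iota(a)\iota(b)=\iota(ba)$. Therefore
\[
B^+=\iota(g_\ell\cdots g_1)B=\iota(T(-x))B.
\]
By lemma \ref{lem:4} the last two factors commute. Taking logarithms, we get $\partial_s-\partial_s^+=\ad H_s$.

Lemma \ref{lem:4} also gives $\partial_mH_s=0$, whence $[\partial_m,\partial_s^+]=-\ad(\partial_mH_s)=0$. Finally, $T^+=T$ modulo $\cI$, so $\partial_m^+H_s=(\partial_mH_s)^+=0$ and $[H_m,H_s]=(\partial_m-\partial_m^+)H_s=0$. \hfill$\square$

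\medskip

By theorem \ref{th:2} there is a smallest ideal $\cJ_n$ to which theorem \ref{th:3} applies. It is generated by the elements
\[
\partial_{d_1,s_1}\cdots\partial_{d_k,s_k}[u_i,u_j],\;\;\; k\geq 0,\;\; |i-j|>n.
\]
Each of their monomials contains both $u_i$ and $u_j$, so any $n+1$ consecutive variables generate a free subalgebra of $\cA/\cJ_n$. On the other hand, $\cJ_n$ is contained in the ideal of the relations (\ref{quant}) for every $\omega$. Thus $\cA/\cJ_n$ lies strictly between the free and the quantum algebras.

\subsection{The case $\mathcal{M}_{1,2,1}$}

Let $n=h=1$. The ideal $\cJ$ of \cite{WCM} is generated by the commutators $[u_i,u_j]$, $|i-j|>1$, and the elements
\begin{equation}
u_iu_{i-1}u_{i+1}-u_{i+1}u_{i-1}u_i.
\label{cubic}
\end{equation}
Here (\ref{cubic}) may be replaced by $[u_i,u_{i+1}u_{i-1}]$. Relations of this kind also occur in Hwang's work on chromatic quasisymmetric functions \cite{Hw}. The following is part (i) of the conjecture of \cite{WCM}.

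\begin{thm} \label{th:4}
The ideal $\cJ$ is stable under all the $\partial_s$ and $\partial_s^+$. In $\cA/\cJ$ one has $[\partial_s,\partial_m^+]=0$ and $[H_s,u_i]=\partial_su_i-(\partial_su_i)^+$ for all $s,m\geq 1$.
\end{thm}

\textbf{Proof}. By theorems \ref{th:2} and \ref{th:3} and shift invariance, we only need stability under $\partial_{0,s}$. With $f=u_0^s$, this derivation sends $u_{-1}$ to $fu_{-1}$, sends $u_1$ to $-u_1f$, and annihilates the other generators.

The image of $[u_{-1},u_1]$ is $[f,u_{-1}u_1]\in\cJ$. In any other quadratic generator containing $u_{\pm 1}$, the second letter commutes with $f$, so the image lies in $\cJ$. The images of $[u_i,u_{i+1}u_{i-1}]$ for $i=-2,-1,1,2$ are
\[
\fl
[u_{-2},fu_{-1}u_{-3}],\;\;\; [fu_{-1},u_0u_{-2}],\;\;\; -[u_1f,u_2u_0],\;\;\; -[u_2,u_3u_1f].
\]
They lie in $\cJ$ because $f$ commutes with $u_0$ and $u_{\pm 2}$. For all other $i$ the image is zero. \hfill$\square$

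\section{The even flows of the Volterra hierarchy} \label{sec:5}

We keep $n=h=1$. Let $\hJ$ be generated by the anticommutators $u_iu_j+u_ju_i$, $|i-j|>1$, and the elements (\ref{cubic}).\footnote{In \cite{WCM} the range is printed as $|i-j|\neq 1$, which formally adds the relations $u_i^2=0$. This reading is covered at the end of the section.} The cubic relation now says that $u_i$ anticommutes with $u_{i+1}u_{i-1}$. Following \cite{WCM}, put
\[
Q(\lambda)=T(\lambda)T^+(-\lambda),\;\;\;
\log Q(\lambda)=-\sum_{s\geq 1}\frac{\lambda^{2s}}{s}\hat{H}_{2s}\;\;\;\mbox{modulo }\hJ.
\]
That $Q$ is even and the $\hat{H}_{2s}$ are local is stated in \cite{WCM} and will be recovered below. The following is part (ii) of the conjecture.

\begin{thm} \label{th:5}
The ideal $\hJ$ is stable under all the $\partial_{2s}$ and $\partial_{2s}^+$. In $\cA/\hJ$ one has $[\partial_{2s},\partial_{2m}^+]=0$ and $[\hat{H}_{2s},u_i]=\partial_{2s}u_i-(\partial_{2s}u_i)^+$ for all $s,m\geq 1$.
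\end{thm}

As before, it suffices to consider a finite chain. We work with formal power series in $u_1,\ldots,u_\ell$, and all ideals and subalgebras are taken to be closed. A series is even or odd according to the degrees of its terms. We often use the following observation: an element which anticommutes with several odd elements anticommutes with every odd series in them, and commutes with every even one.

\subsection{A change of variables}

Since $\partial_s$ raises the degree by $s$, we may put
\[
\Phi=B(-1)B(1)=\exp\left(-\sum_{s\geq 1}\frac{1}{s}\partial_{2s}\right),\;\;\; U_i=\Phi(u_i).
\]
From now on $g_i$ and $\bar{g}_i$ denote the series $g_i$ of (\ref{miura}) at $x=-1$ and $x=1$, respectively. Thus
\begin{eqnarray}
u_i=(g_i-1)g_{i-1}=(1-\bar{g}_i)\bar{g}_{i-1}, \label{ug}\\
B(-1)u_i=g_{i+1}(g_i-1),\;\;\; B(1)u_i=\bar{g}_{i+1}(1-\bar{g}_i). \label{Bg}
\end{eqnarray}
Let $\gamma_i$ and $\delta_i$ be the even and odd parts of $g_i$, and put $\rho_i=\delta_i\gamma_i^{-1}$. Then
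\[
g_i=(1+\rho_i)\gamma_i,\;\;\; \bar{g}_i=(1-\rho_i)\gamma_i.
\]
The series $\rho_i$ is odd, depends only on $u_1,\ldots,u_i$, has linear term $u_i$, and vanishes outside the chain. So $\rho_1,\ldots,\rho_\ell$ are new free generators. We also put
\[
\theta_i=(1-\rho_i^2)\gamma_i,\;\;\; \Gamma_i=\gamma_{i+1}\theta_i,\;\;\; \beta_i=1-\rho_{i-1}\delta_i.
\]

\begin{lem} \label{lem:5}
In the free algebra,
\begin{eqnarray}
\gamma_i=1-\delta_i\rho_{i-1}=\sum_{k\geq 0}(-1)^k\rho_i^k\rho_{i-1}^k,\;\;\; \gamma_i\delta_i=\delta_i\beta_i, \label{gam}\\
u_i=\delta_i\theta_{i-1}=\rho_i\Gamma_{i-1},\;\;\; U_i=\Gamma_{i+1}\rho_i. \label{uU}
\end{eqnarray}
\end{lem}

\textbf{Proof}. By (\ref{ug}), $(g_i-1)(1+\rho_{i-1})=(1-\bar{g}_i)(1-\rho_{i-1})$. This says that $\gamma_i=1-\delta_i\rho_{i-1}=1-\rho_i\gamma_i\rho_{i-1}$, which gives (\ref{gam}). Then $g_i-1=\delta_i(1-\rho_{i-1})$, and (\ref{ug}) gives the formula for $u_i$.

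Put $k_i=\gamma_{i+1}(1-\rho_i)$. We have $k_0=1$ and $1-k_i=g_{i+1}\rho_i$, so that
\[
(1-k_i)k_{i-1}=g_{i+1}\delta_i(1-\rho_{i-1})=B(-1)u_i.
\]
By (\ref{ug}), the same recurrence determines $B(-1)\bar{g}_i$. Hence $B(-1)\bar{g}_i=k_i$, and (\ref{Bg}) yields $U_i=k_{i+1}(1-k_i)=\Gamma_{i+1}\rho_i$. \hfill$\square$

\medskip

For commuting variables, Miura-type substitutions such as (\ref{uU}) are classical; see \cite{Ya}.

\subsection{Stability of the ideal}

Put
\[
W_i=\rho_{i+1}\Gamma_i\rho_{i-1}=u_{i+1}\rho_{i-1}=\rho_{i+1}U_{i-1}
\]
and consider three families of relations:
\begin{itemize}
\item[(a)] $u_j$ anticommutes with $\rho_i$ for $j\geq i+2$;
\item[(b)] $U_i$ anticommutes with $\rho_j$ for $j\geq i+2$;
\item[(c)] $W_i$ anticommutes with $\rho_{i-1}$, $\rho_i$ and $\rho_{i+1}$.
\end{itemize}

\begin{lem} \label{lem:6}
The relations (a) and (c) generate $\hJ$, and they imply (b).
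\end{lem}

\textbf{Proof}. The odd elements $\rho_1,\ldots,\rho_i$ generate the same subalgebra as $u_1,\ldots,u_i$. So (a) is equivalent to the quadratic relations of $\hJ$, and we assume it from now on.

If (c) holds at the index $i$, then
$\delta_i\rho_{i-1}u_{i+1}=-\delta_iW_i=W_i\delta_i=u_{i+1}\rho_{i-1}\delta_i$, that is,
\begin{equation}
\gamma_iu_{i+1}=u_{i+1}\beta_i.
\label{key}
\end{equation}
For $i\leq 1$ both (c) and the cubic relation (\ref{cubic}) are trivial. Assuming (c) at $i-1$, we show that they are equivalent at $i$. By induction this proves the first assertion.

Put $y_i=u_i\gamma_{i-1}^{-1}=\delta_i(1-\rho_{i-1}^2)$. We have $\gamma_{i-1}^{-1}u_i=u_i\beta_{i-1}^{-1}$ by (\ref{key}), and $\gamma_{i-1}^{-1}\delta_{i-1}=\delta_{i-1}\beta_{i-1}^{-1}$ by (\ref{gam}). Also $u_{i+1}$ commutes with $\gamma_{i-1}$. Therefore
\[
W_iy_i+y_iW_i=\left(u_{i+1}\delta_{i-1}u_i+u_iu_{i+1}\delta_{i-1}\right)\beta_{i-1}^{-1}\gamma_{i-1}^{-1}.
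\]
Here $\delta_{i-1}=u_{i-1}\theta_{i-2}^{-1}$, and $\theta_{i-2}$ commutes with $u_i$. So the cubic relation at $i$ holds if and only if $W_i$ anticommutes with $y_i$. By (a), $W_i=u_{i+1}\rho_{i-1}$ always anticommutes with $\rho_{i-1}$ and $u_{i+1}$. The odd elements $\rho_{i-1},y_i,u_{i+1}$ generate the same subalgebra as $\rho_{i-1},\rho_i,\rho_{i+1}$, which proves the equivalence.

We now derive (b). For $j=i+2$, since $W_{i+1}$ commutes with $\Gamma_{i+1}$,
\[
U_i\rho_{i+2}=\Gamma_{i+1}\rho_iu_{i+2}\Gamma_{i+1}^{-1}=-W_{i+1}=-\rho_{i+2}U_i.
\]
Next put $t_i=\theta_{i+1}\rho_i$, so that $U_i=\gamma_{i+2}t_i$. We have $\delta_{i+2}t_i=W_{i+1}$ and $t_i\delta_{i+2}=\theta_{i+1}\rho_iu_{i+2}\theta_{i+1}^{-1}=-W_{i+1}$. By (c) it follows that
\begin{equation}
t_i\gamma_{i+2}=t_i-\rho_{i+1}W_{i+1}=\beta_{i+2}t_i.
\label{key2}
\end{equation}
By (a), $t_i$ anticommutes with $u_{i+3}$. Hence (\ref{key}) and (\ref{key2}) give
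\[
\fl
U_iy_{i+3}=-\gamma_{i+2}u_{i+3}t_i\gamma_{i+2}^{-1}=-u_{i+3}\beta_{i+2}t_i\gamma_{i+2}^{-1}=-u_{i+3}t_i=-y_{i+3}U_i.
\]
Finally, $U_i$ is odd and depends only on $u_1,\ldots,u_{i+2}$, so it anticommutes with $u_j$ for $j\geq i+4$. Every $\rho_j$ with $j\geq i+2$ is an odd series in $\rho_{i+2},y_{i+3},u_{i+4},u_{i+5},\ldots$, and (b) follows. \hfill$\square$

\medskip

Let $\sigma$ be the anti-automorphism defined by $\sigma(\rho_i)=\rho_{i'}$, where $i'=\ell+1-i$. By (\ref{gam}), $\sigma(\gamma_i)=\gamma_{i'+1}$. Therefore
\[
\sigma(\Gamma_i)=\Gamma_{i'},\;\;\; \sigma(W_i)=W_{i'},\;\;\; \sigma(u_i)=U_{i'}.
\]
So $\sigma$ takes (a) to (b) and preserves (c). By lemma \ref{lem:6}, $\sigma(\hJ)\subset\hJ$.

On the other hand $\sigma=\Phi\sigma_0$, where $\sigma_0$ is the anti-automorphism $u_i\mapsto u_{i'}$, and $\sigma_0(\hJ)=\hJ$. Thus $\Phi$ preserves $\hJ$, and so does each homogeneous component of $\log\Phi$. This proves stability under $\partial_{2s}$. Since $\hJ^+=\hJ$, stability under $\partial_{2s}^+$ follows.

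\subsection{The adjoint flows}

In this subsection all equalities hold modulo $\hJ$. Put $Z_i=T_i(1)T_i^+(-1)$. Then $Z_0=1$, $Z_i=g_iZ_{i-1}\bar{g}_i^+$, and $Z_i=Z:=Q(1)$ for $i\geq\ell$. Put also $Y_i=\gamma_iZ_{i-1}\gamma_i^+$.

\begin{lem} \label{lem:7}
The elements $Y_i$ and $Z_i$ are even and self-adjoint, and
\begin{eqnarray}
Z_i=(1-\rho_i^2)Y_i=\theta_i\beta_iZ_{i-1}, \label{Z1}\\
\rho_iY_i=Y_i\rho_i^+,\;\;\; \rho_iZ_i=Z_i\rho_i^+,\;\;\; \delta_{i+1}Z_i=Z_i\delta_{i+1}^+. \label{Z2}
\end{eqnarray}
\end{lem}

\textbf{Proof}. For $i=0$ this is clear, since $\rho_0=0$ and $\delta_1=u_1$. Assume it for $i-1$. Then $Y_i$ is even and self-adjoint, and
\[
Z_{i-1}\gamma_i^+=Z_{i-1}(1-\rho_{i-1}^+\delta_i^+)=\beta_iZ_{i-1}.
\]
With (\ref{gam}) this gives
\[
\rho_iY_i=\delta_i\beta_iZ_{i-1}=\gamma_i\delta_iZ_{i-1}=\gamma_iZ_{i-1}\delta_i^+=Y_i\rho_i^+.
\]
Hence $Z_i=(1+\rho_i)Y_i(1-\rho_i^+)=(1-\rho_i^2)Y_i$. This proves everything except the last relation in (\ref{Z2}).

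For that relation, note that $\delta_{i+1}Z_i=u_{i+1}\beta_iZ_{i-1}$. This equals $u_{i+1}Z_{i-1}\gamma_i^+$. By (\ref{key}) and the evenness of $Z_{i-1}$, it also equals $\gamma_iZ_{i-1}u_{i+1}$. The two expressions are adjoint to each other, so $\delta_{i+1}Z_i$ is self-adjoint. \hfill$\square$

\begin{lem} \label{lem:8}
One has $U_i^+=Z^{-1}U_iZ$.
\end{lem}

\textbf{Proof}. By (\ref{Z1}), $ZY_{i+2}^{-1}$ is an even series in the $\rho_j$ with $j\geq i+2$. By (b) it commutes with $U_i$. So it suffices to show that $U_iY_{i+2}$ is self-adjoint. By (\ref{key2}),
\[
U_iY_{i+2}=\gamma_{i+2}\left(t_iZ_{i+1}-\rho_{i+1}W_{i+1}Z_{i+1}\right)\gamma_{i+2}^+,
\]
and we check the two terms in brackets separately.

Since $Z_{i+1}=Z_{i+1}^+=\gamma_{i+1}Z_i\theta_{i+1}^+$, the first term is
\[
t_iZ_{i+1}=\theta_{i+1}\left(\rho_i-\rho_i\delta_{i+1}\rho_i\right)Z_i\,\theta_{i+1}^+.
\]
It is self-adjoint by (\ref{Z2}).

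For the second term write $\rho$, $W$, $Y$ for $\rho_{i+1}$, $W_{i+1}$, $Y_{i+1}$. By (\ref{Z2}) and (a),
\[
(WZ_i)^+=Z_i\rho_i^+u_{i+2}=\rho_iZ_iu_{i+2}=-WZ_i.
\]
As $W$ commutes with $\gamma_{i+1}$, this gives $YW^+=-WY$. Therefore the adjoint of $\rho W(1-\rho^2)Y$ is $-(1-\rho^2)W\rho Y$. By (c) this is the same element. \hfill$\square$

\medskip

\textbf{End of the proof of theorem \ref{th:5}}. Lemma \ref{lem:7} shows that $Q$ is even. If some $u_k$ is set equal to zero, then $T=T''T'$, where the factors belong to the parts of the chain above and below $k$. Since $Q'$ is even, it commutes with the variables of the upper part, and $Q=Q''Q'$. As in theorem \ref{th:3}, it follows that $\hat{H}_{2s}$ is the sum of the shifts of an even polynomial. In particular $\ad\hat{H}_{2s}$ is well defined on $\cA/\hJ$.

Lemma \ref{lem:8} says that $\Phi^+=\iota(Z)\Phi$. The coefficient of $\lambda^k$ in $T^+$ is $(-1)^{k(k-1)/2}$ times that in $T$. So lemma \ref{lem:4} gives $\partial_{2m}Z=0$, and $\iota(Z)$ commutes with $\Phi$. Taking logarithms and comparing degrees, we obtain $\partial_{2s}-\partial_{2s}^+=\ad\hat{H}_{2s}$. Finally, $[\partial_{2m},\partial_{2s}^+]=-\ad(\partial_{2m}\hat{H}_{2s})=0$. \hfill$\square$

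\medskip

Theorem \ref{th:5} remains true if the relations $u_i^2=0$ are added to $\hJ$. We only have to check that they imply $U_i^2=0$. Suppose that $\rho_{i-1}^2=0$. Then $\delta_i=u_i\gamma_{i-1}^{-1}$, and (\ref{key}) gives $\delta_i^2=u_i^2\beta_{i-1}^{-1}\gamma_{i-1}^{-1}=0$. So $\rho_i=\delta_i(1-\delta_i\rho_{i-1})^{-1}=\delta_i$, and by induction all the $\rho_i^2$ vanish. Hence $t_i=\rho_i$, and (\ref{key2}) gives $U_i^2=\gamma_{i+2}\beta_{i+2}t_i^2=0$.

\section{Conclusion}

For all $p>n\geq 1$ the hierarchy (\ref{flows}) is determined, already on the free algebra, by the ordered product (\ref{main}) over the cycles of its first flow, after passing to sublattices if $n$ and $p$ are not coprime. This reduces the stability of a multihomogeneous ideal to a check on the derivations (\ref{elder}). Together with the substitution (\ref{uU}), it proves the conjecture of \cite{WCM}. Two questions are left open. For $n\geq 2$ we have described $\cJ_n$ only by an infinite family of generators, and a minimal presentation would be of interest. We also do not know whether theorem \ref{th:3} has an analogue for $h>1$.

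\end{document}
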